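# Shooting in space: a short proof of the Fredholm alternative for time-periodic hyperbolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kmit and Recke proved the Fredholm alternative for the time-periodic Robin problem for a general linear second-order hyperbolic equation in one space dimension. We give a short proof under weaker hypotheses. Solving the equation in the $x$-direction reduces the problem to one scalar equation on a circle. One integration by parts then shows that its operator is an isomorphism plus a compact operator. The same formula also gives their theorems on regularity and smooth dependence.

## 1. Introduction

### The problem

Let $\mathbb T=\mathbb R/T\mathbb Z$ and $\Pi=[0,1]\times\mathbb T$. Functions on these sets are regarded as $T$-periodic in $t$, and $\|\cdot\|_m$ denotes the $C^m$ norm. We study
$$
Lw:=w_{tt}-a^2w_{xx}+a_1w_t+a_2w_x+a_3w=f\quad\text{on }\Pi, \tag{1}
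$$
$$
\beta_iw:=w_x(i,\cdot)-r_i\,w(i,\cdot)=0,\qquad i=0,1. \tag{2}
$$
Throughout we assume
$$
0<a\in C^1(\Pi),\qquad a_1,a_2,a_3\in C(\Pi),\qquad r_0,r_1\in C(\mathbb T). \tag{H}
$$

For $j=1,2$ put $\sigma_j=(-1)^j$. The $j$-th characteristic $\tau_j(\xi)=\tau_j(\xi,x,t)$ solves
$$
\partial_\xi\tau_j=\sigma_j/a(\xi,\tau_j),\qquad \tau_j(x,x,t)=t.
$$
The map $\tau_j(\xi,x,\cdot)$ is an increasing diffeomorphism of $\mathbb T$, with inverse $\tau_j(x,\xi,\cdot)$. Write
$$
D_jv(x,t)=\frac{d}{d\xi}v(\xi,\tau_j(\xi))\Big|_{\xi=x}
$$
whenever this derivative exists. For $v\in C^1$ it equals $v_x+\sigma_jv_t/a$.

Set
$$
u_1=w_t+aw_x,\qquad u_2=w_t-aw_x, \tag{3}
$$
$$
b_{j1}=\frac{a_1}{2}+\frac{a_2+aa_x+\sigma_ja_t}{2a},\qquad
b_{j2}=\frac{a_1}{2}-\frac{a_2+aa_x+\sigma_ja_t}{2a}.
$$
For $w\in C^2$, direct expansion shows that the left side of each of the equations
$$
\sigma_ja\,D_ju_j+b_{j1}u_1+b_{j2}u_2+a_3w=f,\qquad j=1,2, \tag{4}
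$$
equals $Lw$. A **weak solution** of (1) is a function $w\in C^1(\Pi)$ for which the functions (3) satisfy (4). Section 3 checks that this gives the same solutions of (1)–(2) as the definition in [1].

The integrating factors for (4) are
$$
c_j(\xi,x,t)=\exp\int_x^\xi\sigma_j\frac{b_{jj}}{a}(\eta,\tau_j(\eta))\,d\eta .
$$
A characteristic that crosses the strip and is reflected back accumulates one of the factors
$$
\mu_1(t)=c_1(0,1,t)\,c_2(1,0,\tau_1(0,1,t)),\qquad
\mu_2(t)=c_2(1,0,t)\,c_1(0,1,\tau_2(1,0,t)).
$$

**Theorem 1.** *Assume (H) and the non-resonance condition*
$$
\mu_1(t)\ne1\ \text{ for all }t,\qquad\text{or}\qquad \mu_2(t)\neq1\ \text{ for all }t. \tag{N}
$$
*Let $\mathcal K$ be the space of weak solutions of (1)–(2) with $f=0$. Then:*

1. *$\dim\mathcal K<\infty$.*
2. *The $f\in C(\Pi)$ for which (1)–(2) has a weak solution form a closed subspace of codimension $\dim\mathcal K$.*
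3. *Either $\dim\mathcal K>0$, or there is exactly one weak solution for every $f\in C(\Pi)$.*

### Previous results

Kmit and Recke [1, Theorem 1.2] proved Theorem 1 under the additional assumptions
$$
a\in C^2,\qquad a_1,a_2,r_0,r_1\in C^1,\qquad \int_0^Ta(0,t)r_0(t)\,dt\ne0. \tag{5}
$$
They eliminate $w$ and obtain a nonlocal system for $(u_1,u_2)$ on the whole strip. Its partial integral operators are in general not compact. They therefore prove that six products of operators are smoothing, using Fubini's theorem and changes of variables along characteristics. They conclude by Nikolsky's criterion, which says that $I-K$ is Fredholm of index zero if $K^2$ is compact.

Later proofs of related results keep this scheme. Kmit and Klyuchnyk [2] use it for first-order systems with general boundary operators. Kmit and Recke [3] use it for time-independent speeds, where they allow continuous lower-order coefficients. Their recent paper [4] derives higher regularity for integro-differential systems from an abstract lemma, whose hypotheses again include smoothing properties of operator products. I know of no earlier proof of Theorem 1 that avoids this analysis.

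### What is new

The proof below needs no smoothing estimates for operator products and no Nikolsky criterion. It rests on two observations.

- A solution satisfying the left boundary condition is determined by $f$ and the single function $w(0,\cdot)$.
- The term coupling the two equations (4) is a derivative of $w$ along the very characteristic on which it is integrated:
$$
u_{3-j}=\sigma_ja\,D_jw. \tag{6}
$$

The proof also removes all the assumptions (5). In particular, it covers Neumann conditions at both ends.

Beyond elementary analysis and ODE theory, we use only the Arzelà–Ascoli theorem and the Riesz–Schauder theorem. The latter states that an isomorphism of Banach spaces plus a compact operator has finite-dimensional kernel and closed range, and that the codimension of the range equals the dimension of the kernel.

Section 2 contains the whole proof of Theorem 1. Section 4 is a supplement proving the other two theorems of [1], the last with a gain of one derivative.

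Several ingredients are classical. Shooting comes from ODE theory, and exchanging the roles of $x$ and $t$ is a familiar device for one-dimensional waves. Identity (6) also underlies Laplace's cascade method. The Neumann series in Step 3 is the argument of [1, Lemma 3.1]. The weighted norm in Section 4 is also used in [1], where it is credited to Rauch and Reed.

## 2. Proof of Theorem 1

### Step 1. The Cauchy problem in the $x$-direction

Given $u_1,u_2$, write $p=(u_1+u_2)/2$ and $q=(u_1-u_2)/(2a)$. Then (3) says that $w_t=p$ and $w_x=q$.

**Lemma 2.** *Let $u_1,u_2,w,f$ be continuous on $[0,1]\times\mathbb R$ and satisfy (4). Suppose that*
$$
w(x,t)=\varphi(t)+\int_0^xq(\xi,t)\,d\xi, \tag{7}
$$
*where $\varphi'=p(0,\cdot)$. Then $w\in C^1$ and (3) holds.*

*Proof.* Clearly $w_x=q$. Let $\zeta\in C_c^\infty(\mathbb R)$. Substitute $t=\tau_j(x,0,s)$ in $\int u_j\zeta\,dt$. The Jacobian has logarithmic $x$-derivative $(\sigma_j/a)_t$, so
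$$
\frac d{dx}\int u_j\zeta\,dt=\int\big[\zeta\,D_ju_j+\sigma_ju_j\,(\zeta/a)_t\big]\,dt .
$$
Subtracting the two equations (4) gives $D_1u_1+D_2u_2=-2a_tq/a$. Summing over $j$ therefore yields
$$
\frac d{dx}\int p\zeta\,dt=-\int q\,\big[a_t\zeta/a+a(\zeta/a)_t\big]\,dt=-\int q\zeta'\,dt .
$$
Thus $\int(p\zeta+w\zeta')\,dt$ is independent of $x$, and it vanishes at $x=0$. Since $\zeta$ is arbitrary and $p$ is continuous, $w_t$ exists and equals $p$. ∎

**Lemma 3.** *For $(\varphi,\psi,f)\in C^1(\mathbb T)\times C(\mathbb T)\times C(\Pi)$, equation (1) has exactly one weak solution $w=W(\varphi,\psi,f)$ with $w(0,\cdot)=\varphi$ and $w_x(0,\cdot)=\psi$. The linear map $W$ is bounded into $C^1(\Pi)$.*

*Proof.* Solve (4) for $D_ju_j$ and integrate along the characteristics, starting from $u_j(0,\cdot)=\varphi'-\sigma_ja(0,\cdot)\psi$. Together with (7), this gives an equation $U=U_0+VU$ for $U=(u_1,u_2,w)\in C(\Pi)^3$. By Lemma 2, its solutions correspond exactly to the required weak solutions.

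Here $U_0$ is a bounded linear function of the data, and $V$ is a linear operator with
$$
\max_t|VU(x,t)|\le C\int_0^x\max_t|U(\xi,t)|\,d\xi .
$$
Hence $\|V^n\|\le C^n/n!$, and $I-V$ has a bounded inverse. Finally, (3) bounds $\|w\|_1$ by a multiple of $\|U\|_0$. ∎

Define bounded operators $M:C^1(\mathbb T)\to C(\mathbb T)$ and $N:C(\Pi)\to C(\mathbb T)$ by
$$
M\varphi=\beta_1W(\varphi,r_0\varphi,0),\qquad Nf=\beta_1W(0,0,f).
$$
By Lemma 3, the map $w\mapsto\varphi=w(0,\cdot)$ is a bijection from the weak solutions of (1)–(2) onto the solutions of
$$
M\varphi=-Nf. \tag{8}
$$

### Step 2. The principal part of $M$

Let $w$ be a weak solution of (1). Insert (6) into (4) and apply variation of constants:
$$
u_j(x,t)=c_j(0,x,t)\,u_j(0,\tau_j(0))
+\int_0^xc_j(\xi,x,t)\Big[\sigma_j\frac{f-a_3w}{a}-b_{j,3-j}D_jw\Big](\xi,\tau_j(\xi))\,d\xi . \tag{9}
$$
Now take $w=W(\varphi,r_0\varphi,0)$. At $x=0$ we have $u_j=\varphi'-\sigma_jar_0w$. At $x=1$ we have $2aM\varphi=u_1-u_2-2ar_1w$. So (9) gives
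$$
2a(1,\cdot)\,M\varphi=A\varphi'+Kw, \tag{10}
$$
where
$$
A=A_1-A_2,\qquad (A_j\psi)(t)=c_j(0,1,t)\,\psi(\tau_j(0,1,t)),
$$
and $K:C^1(\Pi)\to C(\mathbb T)$ collects the remaining terms.

*The operator $K$ is compact.* Its terms without derivatives of $w$ are bounded by $C\|w\|_0$, so they are compact by Arzelà–Ascoli. The other two terms have the form
$$
(K_hw)(t)=\int_0^1h(\xi,t)\,\frac d{d\xi}w(\xi,\tau_j(\xi,1,t))\,d\xi,\qquad h\in C(\Pi).
$$
If $h\in C^1$, integration by parts gives $\|K_hw\|_0\le C_h\|w\|_0$, so $K_h$ is compact for the same reason. Since $\|K_h\|\le C\|h\|_0$, every $K_h$ is a norm limit of such operators and is therefore compact.

### Step 3. The operator $A$ is invertible on $C(\mathbb T)$

Each $A_j$ is invertible, with $(A_j^{-1}\psi)(t)=c_j(1,0,t)\,\psi(\tau_j(1,0,t))$. Put $B_1=A_1A_2^{-1}$ and $B_2=A_2^{-1}A_1$. Then
$$
A=(B_1-I)A_2=A_2(B_2-I),\qquad B_j\psi=\mu_j\cdot(\psi\circ\theta_j), \tag{11}
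$$
with the diffeomorphisms
$$
\theta_1(t)=\tau_2(1,0,\tau_1(0,1,t)),\qquad \theta_2(t)=\tau_1(0,1,\tau_2(1,0,t)).
$$
By (N) and continuity, there is a $j$ with $\max\mu_j<1$ or $\min\mu_j>1$. In the first case $\|B_j\|<1$, and in the second $\|B_j^{-1}\|<1$. In either case a Neumann series inverts $B_j-I=B_j(I-B_j^{-1})$. Hence $A$ is invertible.

### Step 4. Conclusion

The map $\varphi\mapsto\varphi'+\varphi$ is an isomorphism from $C^1(\mathbb T)$ onto $C(\mathbb T)$. By (10),
$$
2a(1,\cdot)\,M\varphi=A(\varphi'+\varphi)+\big[KW(\varphi,r_0\varphi,0)-A\varphi\big].
$$
The first term is an isomorphism and the bracket is compact. By Riesz–Schauder, $\operatorname{ran}M$ is closed and
$$
\operatorname{codim}\operatorname{ran}M=\dim\ker M=\dim\mathcal K<\infty .
$$

Let $\pi:C(\mathbb T)\to C(\mathbb T)/\operatorname{ran}M$ be the quotient map. By (8), the problem is solvable exactly for $f$ in the closed subspace $\ker(\pi N)$. This subspace has codimension $\dim\mathcal K$ provided $\pi N$ is onto.

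For $g\in C^2(\mathbb T)$, the function $v=x^2(x-1)g(t)$ has zero Cauchy data at $x=0$ and satisfies $\beta_1v=g$. Hence $N(Lv)=g$. So $N$, and with it $\pi N$, has dense range. The quotient is finite-dimensional, so $\pi N$ is onto.

This proves assertions 1 and 2, and assertion 3 follows from them. ∎

## 3. Agreement with the formulation in [1]

**Notation.** The functions $\tau_j$, $c_j$, $b_{j1}$, $b_{j2}$ are those of [1], and the two non-resonance integrals in [1, Theorem 1.2] are $\log\mu_1$ and $\log\mu_2$. We have corrected two misprints.

- The last fraction in $b_{12}$ is printed with the wrong sign. The sign used here is forced by (1) and (3). This coefficient enters no hypothesis.
- The second non-resonance integral is printed with $\tau_2(0,1,t)$ in place of $\tau_2(1,0,t)$. The latter is what the proof of [1, Lemma 3.1] uses and what appears in [1, Theorem 1.4].

**Weak solutions.** In [1, Definition 1.1] one starts from $(u_1,u_2)\in C(\Pi)^2$ and sets
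$$
w(x,t)=\kappa+\int_0^tp(0,s)\,ds+\int_0^xq(\xi,t)\,d\xi . \tag{12}
$$
The constant $\kappa$ is determined by $\int_0^T[a(q-r_0w)](0,t)\,dt=0$, using the last assumption in (5). One then requires the integrated form of (4), with the boundary conditions $q=r_iw$ at $x=i$.

A weak solution of (1)–(2) in our sense meets these requirements, with $u_j$ given by (3) and $\kappa=w(0,0)$.

Conversely, let $w$ be a weak solution in the sense of [1]. Lemma 2 gives $w\in C^1$ and (3), and hence (2). Since $\nabla w$ is periodic, $w(x,t+T)-w(x,t)$ is a constant. This constant is zero, because $r_0w(0,\cdot)=q(0,\cdot)$ is periodic and $r_0\not\equiv0$.

So the definitions agree, and Theorem 1 contains [1, Theorem 1.2].

## 4. Supplement: regularity and smooth dependence

For $k\ge0$ consider the following condition.

**(N$_k$)** For some $j\in\{1,2\}$, either $\mu_j(\theta_j')^l<1$ on $\mathbb T$ for all $0\le l\le k$, or $\mu_j(\theta_j')^l>1$ on $\mathbb T$ for all $0\le l\le k$.

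Condition (N$_0$) is (N). The functions denoted $c_j^l$ in [1] equal $c_j\,(\partial_t\tau_j)^l$, so (N$_k$) consists of the four alternatives in [1, Theorem 1.4]. If $a$ is independent of $t$, then $\theta_j'=1$ and (N) implies every (N$_k$).

**Theorem 4** ([1, Theorem 1.4]). *Assume $a\in C^{k+1}$, $a_1,a_2,a_3,r_0,r_1,f\in C^k$, and (N$_k$). Then every weak solution of (1)–(2) lies in $C^{k+1}(\Pi)$. In particular, if all data are smooth, $a$ is independent of $t$, and (N) holds, then every weak solution is smooth.*

We prove a version with a parameter and with inhomogeneous boundary conditions. Let $J$ be a compact interval. Write $\mathcal C^m=C(J;C^m)$ for continuous families of $C^m$ functions on $\Pi$ or $\mathbb T$. Theorem 4 is the case of the next proposition in which $J$ is a point and $g_0=g_1=0$.

**Proposition 5.** *Let $a\in\mathcal C^{k+1}$ and $a_1,a_2,a_3,r_0,r_1,f,g_0,g_1\in\mathcal C^k$. Suppose one alternative of (N$_k$) holds throughout $J$. Then every family $w\in\mathcal C^1$ of weak solutions of $Lw=f$, $\beta_iw=g_i$ lies in $\mathcal C^{k+1}$.*

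*Proof.* By ODE theory, $\tau_j$ is of class $C^{k+1}$ and $c_j$ is of class $C^k$, with derivatives continuous in the parameter.

First, $A$ is invertible on $\mathcal C^m$ for $0\le m\le k$. Indeed, $(B_j\psi)^{(l)}$ equals $\mu_j(\theta_j')^l\,\psi^{(l)}\circ\theta_j$ plus terms with lower derivatives of $\psi$. In the norm $\sum_{l\le m}\rho^l\sup|\psi^{(l)}|$ we therefore have
$$
\|B_j\|\le\max_{l\le m}\,\sup\mu_j(\theta_j')^l+O(\rho).
$$
Under the first alternative this is less than $1$ for small $\rho>0$. Under the second, the same argument applies to $B_j^{-1}$. Now use (11).

Next suppose $w\in\mathcal C^m$ with $1\le m\le k$, and put $\varphi=w(0,\cdot)$. At $x=0$ we have $u_j=\varphi'-\sigma_ja(r_0w+g_0)$. Write (9) as
$$
u_j=c_j(0,x,t)\,\varphi'(\tau_j(0))+R_j. \tag{13}
$$
The boundary condition at $x=1$ becomes
$$
A\varphi'=\big[2a(r_1w+g_1)-R_1+R_2\big]_{x=1}. \tag{14}
$$

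We claim that $R_j\in\mathcal C^m$. This is clear except for the term containing $D_jw$. Use coordinates $(x,s)$ with $t=\tau_j(x,0,s)$, so that $c_j(\xi,x,t)=c_j(\xi,0,s)/c_j(x,0,s)$. Up to a $\mathcal C^k$ factor, the term in question is
$$
Z(x,s)=\int_0^xh(\xi,s)\,z_\xi(\xi,s)\,d\xi,
$$
where $h\in\mathcal C^k$ and $z(\xi,s)=w(\xi,\tau_j(\xi,0,s))\in\mathcal C^m$. We have
$$
Z_x=hz_x,\qquad Z_s=\big[hz_s\big]_{\xi=0}^{\xi=x}+\int_0^x(h_sz_\xi-h_\xi z_s)\,d\xi .
$$
The second identity follows by integration by parts for smooth $z$, and by approximation for $z\in C^1$. Both right sides lie in $\mathcal C^{m-1}$, which proves the claim.

By (14), $A\varphi'\in\mathcal C^m$. Since $A$ is bijective on both $\mathcal C^0$ and $\mathcal C^m$, it follows that $\varphi'\in\mathcal C^m$. Then (13) gives $u_j\in\mathcal C^m$, and (3) gives $w\in\mathcal C^{m+1}$. Induction on $m$ finishes the proof. ∎

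The next theorem contains [1, Theorem 1.5], which has $C^{k-\gamma}$ in place of $C^{k+1-\gamma}$.

**Theorem 6.** *Let $k\ge0$. Suppose that*
$$
a\in C^{k+2}(\Pi),\qquad a_1,a_2,a_3,f\in C^{k+1}(\Pi),\qquad r_0,r_1\in C^k(\mathbb T)
$$
*are $C^{k+1}$ functions of $\varepsilon\in[0,1]$ with values in these spaces. At $\varepsilon=0$ assume $a>0$, (N$_k$), and $\mathcal K=\{0\}$. Then there is $\varepsilon_0>0$ such that (1)–(2) has a unique weak solution $w^\varepsilon$ for each $\varepsilon\in J=[0,\varepsilon_0]$, and*
$$
w\in C^\gamma\big(J;C^{k+1-\gamma}(\Pi)\big),\qquad 0\le\gamma\le k .
$$
*If all data are smooth and $a$ is independent of $t$ for every $\varepsilon$, then (N) suffices and one $\varepsilon_0$ works for all $k$.*

*Proof.* Choose $J$ so that $a>0$ and one alternative of (N$_k$) hold throughout $J$. We allow general data
$$
y=(f,g_0,g_1)\in Y^m:=C^m(\Pi)\times C^m(\mathbb T)^2
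$$
and write the problem as $P^\varepsilon w=y$, where $P=(L,\beta_0,\beta_1)$.

*Compactness.* Integrate the term $D_jw$ in (9) by parts. The remainder $R_j$ in (13) then becomes a continuous function of $(\varepsilon,w,y)\in J\times C(\Pi)\times Y^0$, with values in $C(\Pi)$. The map $(\varepsilon,\psi)\mapsto(A^\varepsilon)^{-1}\psi$ is continuous on $J\times C(\mathbb T)$, because its Neumann series converges uniformly in $\varepsilon$. By (13) and (14), every weak solution thus satisfies
$$
\nabla w=\Gamma(\varepsilon,w,y), \tag{15}
$$
where $\Gamma:J\times C(\Pi)\times Y^0\to C(\Pi)^2$ is continuous and the linear maps $\Gamma(\varepsilon,\cdot,\cdot)$ are uniformly bounded. This implies:

(∗) If $\varepsilon_n\to\varepsilon$, $y_n\to y$ in $Y^0$, and corresponding weak solutions $w_n$ are bounded in $C(\Pi)$, then a subsequence converges in $C^1$ to a weak solution of $P^\varepsilon w=y$.

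Indeed, (15) bounds $w_n$ in $C^1$, so a subsequence converges uniformly. By (15) again it converges in $C^1$. We then pass to the limit in (9) and in the boundary conditions.

*Unique solvability.* The kernel is trivial for all small $\varepsilon$. Otherwise (∗), applied to kernel elements with $\|w_n\|_0=1$ and $\varepsilon_n\to0$, would contradict $\mathcal K=\{0\}$. Shrink $J$ accordingly. By Step 4 of Section 2, $M$ is now bijective for each $\varepsilon\in J$. The problem with data $y\in Y^0$ is equivalent to
$$
M\varphi=g_1-\beta_1W(0,g_0,f),
$$
so it is uniquely solvable.

*Continuity.* Let $y\in C(J;Y^0)$ and $\varepsilon_n\to\varepsilon$. The solutions $w^{\varepsilon_n}$ are bounded in $C(\Pi)$, since otherwise normalizing and applying (∗) would give a nonzero kernel element at $\varepsilon$. By (∗) and uniqueness, $w^{\varepsilon_n}\to w^\varepsilon$ in $C^1$. Proposition 5 now gives
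$$
y\in C(J;Y^m)\ \Longrightarrow\ w\in C(J;C^{m+1}),\qquad 0\le m\le k. \tag{16}
$$

*Differentiability.* We prove the following statement by induction on $\gamma$.

> If $\gamma\le m\le k$ and $y\in C^i(J;Y^{m-i})$ for all $i\le\gamma$, then $w\in C^i(J;C^{m+1-i})$ for all $i\le\gamma$.

The case $\gamma=0$ is (16). Let $\gamma\ge1$. By (16) the solutions are $C^2$, hence classical. For $0\le l\le k$, the map $\varepsilon\mapsto P^\varepsilon\in\mathcal L(C^{l+2},Y^l)$ is $C^{k+1}$. Fix $\delta\in J$. Then
$$
P^\varepsilon\,\frac{w^\varepsilon-w^\delta}{\varepsilon-\delta}
=\frac{y^\varepsilon-y^\delta}{\varepsilon-\delta}-\frac{P^\varepsilon-P^\delta}{\varepsilon-\delta}\,w^\delta .
$$
The right side extends continuously to $\varepsilon=\delta$ in $Y^{m-1}$. By (16), the derivative $\dot w=\partial_\varepsilon w$ exists in $C^m$ and is the weak solution of
$$
P\dot w=\dot y-\dot Pw .
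$$
By the induction hypothesis applied to $w$, the right side lies in $C^i(J;Y^{m-1-i})$ for all $i\le\gamma-1$. Applying the hypothesis to $\dot w$, with $m-1$ in place of $m$, gives $\dot w\in C^i(J;C^{m-i})$ for these $i$. This completes the induction.

Taking $m=k$ and $y=(f,0,0)$ proves the first assertion. The interval $J$ was restricted only to ensure $a>0$, (N$_k$), and a trivial kernel. When $a$ is independent of $t$, none of these conditions depends on $k$. This proves the last assertion. ∎

## References

[1] I. Kmit and L. Recke, *Time-periodic second-order hyperbolic equations: Fredholmness, regularity, and smooth dependence*, arXiv:1411.5556 (2014).

[2] I. Kmit and R. Klyuchnyk, *Fredholm solvability of time-periodic boundary value hyperbolic problems*, arXiv:1604.04401 (2016).

[3] I. Kmit and L. Recke, *Regularity of time-periodic solutions to autonomous semilinear hyperbolic PDEs*, arXiv:2301.00605 (2023).

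[4] I. Kmit and L. Recke, *Higher regularity of time-periodic solutions to nonautonomous hyperbolic problems: away from resonances*, arXiv:2608.30658 (2026).
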